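\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Quantum $t$-Deletion Codes with Redundancy $(2t-1+o(1))\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hagiwara derived quantum single deletion codes of rate tending to $1$ from classical codes. At length $n$ their redundancy is at least of order $n/\log n$. We prove that, for every fixed $t$, there are $n$-qubit codes that correct $t$ deletions exactly and have redundancy at most $(2t-1+o(1))\log_2 n$. The codes also correct any mixture of $t$ deletions, insertions and single-qubit errors. General existence theorems for quantum codes give the coefficient $2t$, and $2t-1$ is the best published coefficient even for classical deletion codes. The main step reduces the quantum problem to a classical one at a cost of $o(\log n)$ qubits.
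\end{abstract}

\section{Introduction}
This paper asks how many redundant qubits are needed to correct a fixed number $t$ of quantum deletions. Correction is always exact, and logarithms are binary.

For classical codes, Levenshtein \cite{Lev} placed the optimal redundancy between $t\log n-O(1)$ and $2t\log n+O(1)$, and showed that VT codes attain the lower bound for $t=1$. For $t\ge2$ the coefficient $2t$ stood until 2026, when En Gad \cite{EnGad} lowered it to $2t-1$.

Hagiwara \cite{Hag} obtained quantum codes from partitions of classical deletion codes. His main theorem gives single deletion codes of length $n=(E+2)N$ and dimension $2^{E(N-2)}$, where $2^E$ divides $N$. The rate can approach $1$, but the redundancy is at least $2n/(\log n+2)$. Multiple deletions are treated, for example, in \cite{MH,HagRS}, and Elimelech, Albert and Barg \cite{EAB} obtain positive rate for a small constant fraction of deletions.

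For fixed $t$, the best earlier bounds that we know of follow from theorems on general noise. Correcting $t$ deletions means compressing $m=O(n^{2t})$ operators to scalars. Knill, Laflamme and Viola \cite{KLV} give a code of dimension about $2^n/m^2$. A recent bound of Zhang, quoted in \cite{Rank2}, gives dimension about $2^n/m$, that is, redundancy $2t\log n+O(1)$. The order $2^n/m$ is optimal for general noise \cite{Wea}, so a further gain must use the structure of deletions.

We obtain redundancy $(2t-1+o(1))\log n$ for every $t\ge 1$ (Theorem \ref{thm:main}). Section \ref{sec:red} constructs orthogonal quantum codes $Q_w$, indexed by classical words $w$, which together fill an $n^{-o(1)}$ fraction of the space. They all have the same Knill--Laflamme scalars, and each quantum error changes the index $w$ in one short place only. Hence the direct sum of the $Q_w$ over a suitable classical code is a quantum code. Section \ref{sec:cl} supplies that classical code by adapting En Gad's method. The result is an existence theorem, and we do not show that $2t-1$ is optimal.

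\section{Preliminaries}
We write $[n]=\{1,\dots,n\}$.

\subsection{Quantum Error-Correction}
\begin{Definition}[Redundancy]
A quantum code of length $n$ is a subspace $Q\subset(\C^2)^{\otimes n}$. Its redundancy is $n-\log\dim Q$. If $P$ is the projection onto $Q$, the restriction of $PAP$ to $Q$ is the compression of $A$ to $Q$.
\end{Definition}

\begin{Fact}[\cite{KL}]\label{fact:KL}
Let $\mathcal E$ be a set of operators such that $E^\dagger F$ compresses to a scalar on $Q$ for all $E,F\in\mathcal E$. Then one recovery channel reverses, on $Q$, every channel whose Kraus operators lie in the span of $\mathcal E$.
\end{Fact}

\subsection{Words, Processes and Vector Sums}
\begin{Definition}[Repeat-Free, Neighbor]
A word is $k$-repeat-free if its subwords of length $k$ at different positions are different. Subwords are always consecutive. Two distinct words are $(r,C)$-neighbors if they can be written as $z_0v_1z_1\cdots v_rz_r$ and $z_0v'_1z_1\cdots v'_rz_r$ with all $|v_j|,|v'_j|\le C$. Empty factors are allowed.
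\end{Definition}

A process $(Y_i)_{i\in\mathbb Z}$ is $k$-dependent if $(Y_j)_{j<i}$ and $(Y_j)_{j\ge i+k}$ are independent for each $i$. Holroyd and Liggett proved that every non-lattice shift of finite type carries a stationary $k$-dependent process for some $k$. We use the following case.

\begin{Fact}[\cite{HL}]\label{fact:HL}
For each $h$ there are $k$ and a stationary $k$-dependent binary process in which every $1$ is isolated and every run of $0$s has length $h$ or $h+1$.
\end{Fact}

\begin{Fact}[Steinitz Lemma \cite{GS}]\label{fact:St}
In an $m$-dimensional real normed space, finitely many vectors of norm at most $1$ with sum $0$ can be ordered so that all partial sums have norm at most $m$.
\end{Fact}

\section{Quantum Deletion Errors and Matching Operators}
Fix positive integers $t$ and $\beta$, and put $h=6t\beta$.

\begin{Definition}[Elementary Error]
An elementary error is an operator $I\otimes\ket{u'}\bra{u}\otimes I$, where $u,u'$ are binary words of length at most $\beta$. A code corrects $t$ errors if the conclusion of Fact \ref{fact:KL} holds for the set of products of at most $t$ elementary errors. Outputs with different numbers of qubits are orthogonal.
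\end{Definition}

The deletion of the $i$th qubit is the partial trace $\Tr_i$. Its Kraus operators are elementary errors with $u'$ empty. Thus already $\beta=1$ covers deletions, insertions and single-qubit errors. By Fact \ref{fact:KL} we have to consider the nonzero products of at most $2t$ elementary errors that map $n$ qubits to $n$ qubits. We call them \emph{test operators}. By induction on the number of factors, a test operator has the form
\begin{equation}\label{eq:test}
I\otimes\ket{u'_1}\bra{u_1}\otimes I\otimes\dots\otimes\ket{u'_r}\bra{u_r}\otimes I,
\quad r\le 2t,\quad \sum|u_j|=\sum|u'_j|\le h/3 .
\end{equation}
The $r+1$ possibly empty input intervals that carry an identity factor are its \emph{pieces}.

\begin{Definition}[Matching Operator, $\cT_b$, $\cS_b$]
A matching operator $T$ on $b$ qubits is given by an increasing bijection $\pi$ from a set of input positions to a set of output positions, and a prescribed bit at each unmatched position. The entry $\bra{x'}T\ket{x}$ is $1$ if $x'_{\pi(i)}=x_i$ for all matched $i$ and the unmatched bits are as prescribed. Otherwise it is $0$.

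The defect of $T$ is the number of unmatched inputs. A strip is a maximal interval of matched inputs on which the shift $\pi(i)-i$ is constant. A position $i$ is active unless $\pi(i)=i$. Let $\cT_b$ be the set of matching operators of defect at most $h$, and $\cS_b$ its complex span.
\end{Definition}

A matching operator has at most one nonzero entry in each row and column. If its defect is $j$, it has at most $2j+1$ strips, with shifts in $[-j,j]$. The set $\cT_b$ contains $I$, is closed under adjoints, and has size $b^{O(1)}$.

Divide the positions into intervals. Summing over the bits $z$ carried by the matched pairs that join different intervals, we obtain
\begin{equation}\label{eq:cut}
T=\sum_z T_1(z)\otimes\dots\otimes T_k(z)
\end{equation}
with matching operators $T_j(z)$. If $T$ is a test operator, each $T_j(z)$ has defect at most $h$.

\section{Reduction from Quantum Codes to Classical Codes}\label{sec:red}
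Throughout this section $0<\varepsilon<1/2$ is fixed and $n$ is large. Put
\begin{gather*}
W=\lceil n^\varepsilon\rceil,\quad \delta=1/W,\quad B=\lfloor 3W\ln n\rfloor,\\
\lambda=\lceil5\log W\rceil,\quad R=3\lambda\lceil\log n\rceil,\quad L=\lceil\log^4n\rceil,\quad N=2^{\lceil\log^2n\rceil}.
\end{gather*}
We write $\poly$ for a quantity bounded by $W^{O(1)}$, where \emph{the exponent depends only on $t$ and $\beta$}. We write $\negl$ for a negligible quantity, one of size $n^{-\omega(1)}$. All estimates are uniform in the block length $b$, which ranges over $L\le b\le B$.

The qubits will be divided into blocks by their content, as in file synchronization \cite{LBFS}, so that an error disturbs few blocks. The Knill--Laflamme scalars must then be made independent of where the blocks end. For this purpose neighboring blocks are entangled through auxiliary registers, in the manner of valence-bond states \cite{FNW}.

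\subsection{Balanced Bases}
The constructions in \cite{KLV,Hag} superpose basis vectors so that expectation values agree. The next lemma does so while keeping almost the whole space.

\begin{Lemma}\label{lem:bal}
Let $\Omega$ be a set with $1/|\Omega|=\negl$, and let $G$ be a graph on $\Omega$ with all degrees less than $m$, where $2\le m\le\poly$. Let $\mathcal A$ be a real space of Hermitian $\Omega\times\Omega$ matrices, of dimension at most $m$, whose off-diagonal entries vanish outside the edges of $G$. Let $\mathcal P\subset\Omega^2$ be symmetric and contain the diagonal, and put $\|A\|=\max_{(x,y)\in\mathcal P}|A_{xy}|$. Assume that, uniformly for $A\in\mathcal A$,
\begin{equation}\label{eq:bal}
|\Tr A|\le\negl\cdot|\Omega|\,\|A\|,\qquad
\sum_{(x,y)\in\mathcal P}|A_{xy}|^2\ge|\Omega|\,\|A\|^2/m .
\end{equation}
Then there are $(1-\negl)|\Omega|$ orthonormal vectors $v$ with $\bra vA\ket v=0$ for all $A\in\mathcal A$. Each has support of size at most $\poly$, and each point lies in at most $\poly$ supports.
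\end{Lemma}

\begin{proof}
We work in the space of real functionals on $\mathcal A$ that are bounded for the seminorm $\|\cdot\|$, with the dual norm. Let $m'\le m$ be its dimension. Write $\phi(v)$ for $A\mapsto\bra vA\ket v$.

\emph{Step 1: switches.} Let $x\ne y$ be non-adjacent or satisfy $(x,y)\in\mathcal P$. A \emph{switch} on $x,y$ is one of the pairs
\[
(u,u')=(\ket x,\ket y),\quad(\ket x,i\ket y),\quad
\Big(\tfrac{\ket x+\ket y}{\sqrt2},\tfrac{\ket x-\ket y}{\sqrt2}\Big).
\]
Its \emph{slope} $g(A)=2\,\mathrm{Re}\bra uA\ket{u'}$ is $2\,\mathrm{Re}A_{xy}$, $-2\,\mathrm{Im}A_{xy}$ or $A_{xx}-A_{yy}$.

Let $\|A\|=1$ and remove any $|\Omega|/(16m^2)$ points. We claim that a switch with $|g(A)|\ge1/(4m)$ remains. The removal lowers the sum in \eqref{eq:bal} by at most $|\Omega|/(8m)$, and that sum has at most $m|\Omega|$ nonzero terms. So a remaining entry in $\mathcal P$ has modulus at least $1/(2m)$. If it is off-diagonal, we are done. If it is $A_{xx}$, note that the average of $A_{yy}$ over the remaining non-neighbors $y\neq x$ has modulus at most $1/(4m)$, by the trace bound. This proves the claim.

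\emph{Step 2: kits.} Call switches \emph{separated} if their pairs of points are disjoint and no edge joins different pairs. Choose $m'$ separated switches whose slopes $g_1,\dots,g_{m'}$ have the largest absolute determinant, and call them a \emph{kit}. By the claim and a greedy choice, the determinant is nonzero. By Cramer's rule, the slope of any switch separated from the kit is $\sum c_jg_j$ with all $|c_j|\le1$. Hence $\|A\|\le4m^2\max_j|g_j(A)|$. A kit and its neighbors occupy at most $2m^2$ points. Repeating the choice on the remaining points, we get $\lfloor|\Omega|/(64m^4)\rfloor$ kits with all switches separated.

Rotate the $j$th switch of a kit in its plane through an angle $\theta_j$. Then $\sum_j\phi(u_j)$ increases by $\sum\theta_jg_j+O(\sum\theta_j^2)$, and $\sum_j\phi(u'_j)$ decreases by the same amount. Every functional $z$ is uniquely $\sum\theta_jg_j$, and $\sum|\theta_j|\le4m^2\|z\|$ by duality. With these angles the increase is $z+\mathrm{err}(z)$, where $\|\mathrm{err}(z)\|=O(m^4\|z\|^2)$. Apply Brouwer's theorem to $z\mapsto y-\mathrm{err}(z)$. It shows that a kit can \emph{transfer} exactly any $y$ with $\|y\|\le c_0m^{-4}$ from its second vectors $u'_j$ to its first vectors $u_j$. Here $c_0>0$ is absolute.

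\emph{Step 3: units.} Let $s$ be a sufficiently large fixed power of $mW$, and $p=64m^4s$. Take $s\lfloor|\Omega|/p\rfloor$ kits and call the points outside them ordinary. Form $\lfloor|\Omega|/p\rfloor$ disjoint \emph{units} at random, each with $s$ kits and $p-2m's$ ordinary points. For a unit, let $D$ be the sum of $\phi(\ket x)$ over its $p$ points, and let $a$ be the sum of $\phi$ over the second vectors of its kits. The mean of $D$ is negligible by \eqref{eq:bal}. Let $\bar a$ be the mean of $a$.

Apply Hoeffding's inequality for sampling without replacement to each coordinate in an Auerbach basis. It gives $\|D\|,\|a-\bar a\|\le s^{2/3}$, except with probability $O(m)\exp(-s^{1/3}/m^{O(1)})=\negl$. The probability that a unit contains an edge other than within a switch is also negligible. Fix an outcome in which a negligible fraction of the units fail these conditions. Discard them, and one more unit if an odd number remain. The average $\bar D$ over the remaining units has norm at most $1/M$, for an integer $M$ with $1/M=\negl$.

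Split the units into two equal halves. Order each half by Fact \ref{fact:St}, applied to the $D$'s minus their average in that half. Rotate the second list cyclically and interleave the lists. For every rotation, $\|\sum_{j\le i}(D_j-\bar D)\|=O(ms^{2/3})$ for all $i$. Each unit is joined by edges to at most $pm$ others. So for some rotation only a negligible fraction of consecutive units are joined.

\emph{Step 4: balancing.} Put $S_i=\sum_{j\le i}(D_j-\bar D)+(i\bmod M)\bar D$. Let the $s$ kits of unit $i$ together transfer $y_i=a_i-\bar a-S_i$. This is possible because $\|y_i\|=O(ms^{2/3})\le sc_0m^{-4}$. For $i\ge2$, collect the ordinary points and the rotated first vectors of unit $i$, and the rotated second vectors of unit $i-1$. The sum of $\phi$ over these $p$ vectors is
\[
(D_i-a_i+y_i)+(a_{i-1}-y_{i-1})=D_i-S_i+S_{i-1},
\]
which is $0$ unless $M$ divides $i$. Discard the collection if $M$ divides $i$ or if the two units are joined. In every other collection, $\bra vA\ket{v'}=0$ for distinct members. Its discrete Fourier transform therefore consists of $p$ orthonormal vectors with $\phi=0$. Their supports have size at most $2p$, and each point lies in at most $2p$ supports.
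\end{proof}

\subsection{Expansions with Small Coefficients}
Matching operators are linearly dependent, so we need a bound on cancellation in $\cS_b$. Divide $[b]$ into \emph{cells} of length $\lambda$, except that the first cell has length in $[\lambda,2\lambda)$.

\begin{Definition}[Fit, Dull, $\cK$]
A pair $(u,u')$ of words on a cell fits the shift $s$, where $|s|\le h$, if $u'_{i+s}=u_i$ whenever both indices lie in the cell. The word $u$ is periodic if $(u,u)$ fits a nonzero shift. A concatenation of periodic words of length $\lambda$ is dull.

Let $\cK$ be the set of pairs $(x,x')$ of $b$-bit words that fit some nonzero shift on each of the last $R/\lambda$ cells. Put
\[
\langle A\rangle^2=2^{-b}\sum_{(x,x')\notin\cK}|\bra{x'}A\ket x|^2 .
\]
\end{Definition}

\begin{Lemma}\label{lem:exp}
There is a set $\cT'_b\supset\cT_b$ of at most $\poly$ matching operators, with defects $O(\lambda)$ and shifts in $[-h,h]$, such that every $A\in\cS_b$ agrees outside $\cK$ with a sum $\sum_{T\in\cT'_b}a_TT$ satisfying $\sum|a_T|\le\poly\cdot\langle A\rangle$.
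\end{Lemma}

\begin{proof}
We use the Hilbert--Schmidt norm, normalized by $\|I\|_2=1$. A pair that fits $s$ on a cell leaves $|s|$ bits uncompared at each end of the cell. Call these its left and right \emph{end words}. Let $\mathcal E_s$ be the space of cell matrices that are supported on pairs fitting $s$ and whose entries there depend only on the end words. In particular $\mathcal E_0=\C I$. Let $\mathcal N$ be the space of matrices supported on pairs that fit a nonzero shift. Let $\mathcal F$ be the orthogonal complement of $\sum_{s\ne0}\mathcal E_s$ in $\mathcal N$, and $\mathcal G=(\mathcal N+\mathcal E_0)^\perp$.

Only $O(1)$ pairs fit two different shifts. Hence unit vectors from two different spaces among $\mathcal E_{-h},\dots,\mathcal E_h,\mathcal F,\mathcal G$ have inner product $O(2^{-\lambda/2})$. The summation map from their orthogonal direct sum to the cell matrices thus has singular values $1+O(2^{-\lambda/2})$. Take the tensor product over the cells and use $B2^{-\lambda/2}\to0$. Every $b$-qubit matrix $A$ is then uniquely $\sum_\sigma A_\sigma$, where $\sigma$ selects one of the spaces for each cell, and $\|A_\sigma\|_2\le2\|A\|_2$.

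Call $\sigma$ dead if it selects subspaces of $\mathcal N$ in all of the last $R/\lambda$ cells, and live otherwise. The dead summands span exactly the matrices supported on $\cK$. So $A$ agrees outside $\cK$ with the sum of its live components. Setting the entries in $\cK$ to zero does not change these components. Hence $\|A_\sigma\|_2\le2\langle A\rangle$ for live $\sigma$.

Fix $\sigma$. A cell is \emph{tame} if $\sigma$ selects some $\mathcal E_s$ there, and \emph{wild} otherwise. Consider only entries $(x,x')$ that fit the selected shift on each tame cell, since all other entries of $A_\sigma$ vanish. For such an entry, a cell boundary is \emph{smooth} if it separates two tame cells with the same shift and the two end words at it agree. All other boundaries, including the two outer ones, are \emph{rough}. Put two entries in the same \emph{class} if they agree on the wild cells and have the same rough boundaries with the same end words there.

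For $T\in\cT_b$, call a cell regular if neither it nor an adjacent cell contains an unmatched input or output. At most $6h$ cells are irregular. Apply \eqref{eq:cut} to the cells. The factor on a regular cell lies in $\mathcal E_s$, where $s$ is the local shift of $T$, and it forces the end words to equal the crossing bits. So $T_\sigma\ne0$ for only $O(1)$ choices of $\sigma$, each with $O(1)$ wild cells. Moreover, an entry of $T_\sigma$ vanishes unless all boundaries between regular cells are smooth. Subject to that, it depends only on the wild cells and on the end words at the other $O(1)$ boundaries.

Consequently there are at most $\poly$ pairs $(\sigma,Z)$, with $Z$ a class, such that $A_\sigma$ is nonzero on $Z$ for some $A\in\cS_b$. Each such $Z$ has $O(1)$ rough boundaries. Its indicator is thus a matching operator of defect $O(\lambda)$ with shifts in $[-h,h]$, and $|Z|\ge2^b/\poly$. On $Z$, each $T_\sigma$ depends on $O(1)$ of the matched bits. So $A_\sigma$ is a multilinear polynomial of bounded degree in these bits. By Parseval's identity, its coefficients are at most $\poly$ times its root mean square on $Z$, hence at most $\poly\cdot\|A_\sigma\|_2$. Each monomial times the indicator of $Z$ is again a matching operator of the required kind. Let $\cT'_b$ consist of these operators and $\cT_b$, and sum over the live $\sigma$ and their classes.
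\end{proof}

\subsection{The Knill--Laflamme Scalars}
\begin{Lemma}\label{lem:X}
There is a stationary $R$-dependent binary process $X$ that almost surely has no dull subword of length $R$, and whose law on $2B$ consecutive positions is at negligible total variation distance from uniform.
\end{Lemma}

\begin{proof}
Let $U$ consist of independent uniform bits. Let $Y$ be the process of Fact \ref{fact:HL}, independent of $U$. No subword of $Y$ of length $\lambda$ is periodic. Call an interval of length $R/3$ suspect if $U$ is dull on it. This has probability at most $(h2^{h-\lambda})^{R/(3\lambda)}=\negl$. Set $X=Y$ on the union of the suspect intervals, and $X=U$ elsewhere. Then $X$ is stationary, $R$-dependent and close to uniform.

Suppose that $X$ is dull on an interval $J$ of length $R$. The middle third of $J$ meets a suspect interval, since otherwise $X=U$ there and it would be suspect itself. That suspect interval lies in $J$ and covers one of the periodic words of $J$. This is impossible, because $X=Y$ on it.
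\end{proof}

\begin{Definition}[The Scalars, $\mu$]
For an operator $A$ on $k$ qubits, put $\widehat A=\bra{X_1\cdots X_k}A\ket{X_1\cdots X_k}$ and $\mu(A)=\E\widehat A$.
\end{Definition}

The functional $\mu$ does not factor over blocks. The next lemma passes its correlations through \emph{tags} at the two ends of each block.

\begin{Lemma}\label{lem:tag}
There are $d\le\poly$, a probability distribution $\rho$ on $[d]^2$ at negligible distance from uniform, and functionals $\nu_{b,e',e}$ on $b$-qubit matrices, for $e',e\in[d]$, with the following properties.
\begin{enumerate}
\item[(a)] $\nu_{b,e',e}(A)$ is a real linear combination of the diagonal entries of $A$ outside $\cK$. Also $\nu_{b,e',e}(I)=1$, and $|\nu_{b,e',e}(T)-2^{-b}\Tr\,T|=\negl$ for $T\in\cT'_b$.
\item[(b)] Let $e'_1,e_k$ be uniform and let each $(e_j,e'_{j+1})$ have law $\rho$, all independently. Then for all $T_j\in\cT_{b_j}$,
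\[
\E\prod_{j=1}^k\nu_{b_j,e'_j,e_j}(T_j)=\mu(T_1\otimes\dots\otimes T_k).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Call $T\in\cT'_b$ long if it has a strip of length at least $R$ with nonzero shift. Then $\widehat T=0$ almost surely. If $T$ is not long, its active positions lie in $O(\lambda)$ intervals of length less than $R$. Since $\lambda R=o(L)$, there is a gap of $R$ inactive positions. Thus $\widehat T=g_Tf_T$, where the indicators $g_T$ and $f_T$ depend on the bits before and after the gap, respectively.

Let $f$ range over all the $f_T$, for all $b$, translated so that the block ends at position $0$. Let $g$ range over all the $g_T$. The matrix $\mathrm{Cov}(f,g)$ has size at most $\poly$, and its entries are negligible by Lemma \ref{lem:X}. Write its singular value decomposition as
\[
\mathrm{Cov}(f,g)=\sum_{j=1}^q\sigma_ju_j(f)v_j(g),\qquad 0<\sigma_j\le\eta^3,\quad\eta=\negl .
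\]
Use the $d=2q$ tags $e=(j,\pm)$, and set
\[
F_e=\pm\frac{\eta}{\sigma_j}\sum_fu_j(f)(f-\E f),\qquad
G_e=\pm\frac{\eta}{\sigma_j}\sum_gv_j(g)(g-\E g).
\]
These have mean zero, and $\E[F_eg]=\pm\eta v_j(g)$ and $\E[fG_e]=\pm\eta u_j(f)$. For signs $s,s'$ put
\[
\rho((j,s),(j',s'))=d^{-2}\big(1+\mathbf 1_{j=j'}\,ss'q^2\sigma_j/\eta^2\big).
\]
(If $q=0$, use one tag with $F_e=G_e=0$.) Expanding the product gives
\begin{equation}\label{eq:bond}
\sum_{e,e'}\rho(e,e')\,\E[f(1+G_e)]\,\E[(1+F_{e'})g]=\E f\,\E g+\mathrm{Cov}(f,g)=\E[fg].
\end{equation}

Define $\nu_{b,e',e}(A)=\E[(1+F_{e'})\widehat A(1+G_e)]$, with $G_e$ translated by $b$. This vanishes for long $T$. For other $T\in\cT'_b$, it equals $\E[(1+F_{e'})g_T]\,\E[f_T(1+G_e)]$ by $R$-dependence. In both cases it is $\mu(T)+O(\eta)$, and (a) follows from Lemma \ref{lem:X}.

In (b), both sides vanish if some $T_j$ is long. Otherwise, by \eqref{eq:bond}, the left side is $\E g_{T_1}\cdot\prod_{j<k}\E[f_{T_j}g_{T_{j+1}}]\cdot\E f_{T_k}$, with each function placed on its own block. The gaps make these factors independent, so this equals the right side.
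\end{proof}

\subsection{Blocks and Joints}
\begin{Definition}[Marker, Block, $\cB_b$]
Suppose that some binary words of length $L-h$ are flagged. A word of length $L$ is a marker if, among its $h+1$ subwords of length $L-h$, exactly the last is flagged. A block is a word that contains a marker as its suffix and nowhere else. Let $\cB_b$ be the set of blocks of length $b$.
\end{Definition}

Two occurrences of markers in a word end more than $h$ positions apart. A concatenation of blocks is parsed uniquely: after a \emph{cut} at position $j$, the next cut is the first position $i\ge j+L$ at which a marker ends.

Take $b-L+h+1$ independent bits, each equal to $1$ with probability $\delta$. Let $p_b$ be the probability that $0^h1$ occurs at the end and nowhere else. At most $h^j$ such strings have $j$ further $1$s. Hence, uniformly for $b\ge L$,
\begin{equation}\label{eq:pb}
p_b=(1+o(1))\,\delta(1-\delta)^b,\qquad p_b\le\delta,\qquad\textstyle\sum_{b\ge L}p_b=1 .
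\end{equation}
In particular $p_b\ge n^{-5}$ for $b\le B$. Put $V=\C^d\otimes\C^N$ and regard its first factor as a tag.

\begin{Lemma}\label{lem:block}
For some choice of flags, the span of each $\cB_b$ contains at most $\poly$ orthogonal subspaces $H_{b,\chi}\cong V\otimes\C^{M_{b,\chi}}\otimes V$, of total dimension at least $(1-\negl)p_b2^b$, with the following property. The compression of $A\in\cS_b$ to $H_{b,\chi}$ is diagonal, and it has the value $\nu_{b,e',e}(A)$ where the left and right tags are $e'$ and $e$.
\end{Lemma}

\begin{proof}
Flag each word independently with probability $\delta$, and give each $b$-bit word an independent uniform pair of tags. Fix $b,e',e$. Let $\Omega$ be the set of $x\in\cB_b$ that have these tags and satisfy $(x,x)\notin\cK$. Let $\mathcal P=\Omega^2\setminus\cK$. In this proof a \emph{window} is a subword of length $L-h$.

Call $x$ plain if it is $\lfloor L/(10h)\rfloor$-repeat-free and $(x,x)\notin\cK$. All but a negligible fraction of words are plain. A plain word lies in $\Omega$ with probability $p_b/d^2$.

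Let $x,x'$ be plain, with $\ket{x'}=T\ket x$ for some $T\in\cT_b$ and $(x,x')\notin\cK$. Any window of $x$ contains $\lfloor L/(10h)\rfloor$ consecutive positions of one strip. So an equal window of $x'$ must be displaced by the shift of that strip, which lies in $[-h,h]$. If the last window of one word were an earlier window of the other, this shift would be nonzero, and we would have $(x,x')\in\cK$. It is therefore consistent to flag the last window of each word and no other window of either. Only $O(L)$ windows of $x'$ are not windows of $x$. By \eqref{eq:pb},
\begin{equation}\label{eq:pair}
\Pr[x,x'\in\Omega]\ge d^{-4}\delta^2(1-\delta)^{b+O(L)}\ge p_b/\poly .
\end{equation}

For $T,T'\in\cT'_b$, count the $x\in\Omega$ with $T_{xx}=1$, and count the pairs in $\mathcal P$ at which $T$ and $T'$ both have the entry $1$. Each count is a sum of at most $2^b$ indicators. Two indicators are independent unless their words share a window, and each shares a window with at most $4b^22^{b-L}$ indicators. By Chebyshev's inequality we can fix flags and tags so that every count, for all $b,e',e$, is within $2^{b-L/3}$ of its mean.

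It follows that $|\Omega|=(1\pm\negl)p_b2^b/d^2$, and that the average of $T_{xx}$ over $\Omega$ is $2^{-b}\Tr\,T\pm\negl$. Now expand $A\in\cS_b$ by Lemma \ref{lem:exp}. Its entries outside $\cK$ are at most $\poly\cdot\langle A\rangle$, so those involving a non-plain word contribute a negligible fraction of $\langle A\rangle^2$. Lemma \ref{lem:tag}(a) and \eqref{eq:pair} give, respectively,
\[
\Big|\frac1{|\Omega|}\sum_{x\in\Omega}A_{xx}-\nu_{b,e',e}(A)\Big|\le\negl\cdot\langle A\rangle,\qquad
\sum_{(x,y)\in\mathcal P}|A_{xy}|^2\ge\frac{|\Omega|\,\langle A\rangle^2}{\poly}.
\]
In particular, $\max_{\mathcal P}|A_{xy}|$ and $\langle A\rangle$ agree up to a factor $\poly$. So Lemma \ref{lem:bal} applies to the restrictions to $\Omega$ of the Hermitian $A\in\cS_b$ with $\nu_{b,e',e}(A)=0$. These matrices and $I$ span $\cS_b$. We obtain orthonormal vectors with $\bra vA\ket v=\nu_{b,e',e}(A)$ for all $A\in\cS_b$.

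Trim the $d^2$ families for a given $b$ to a common size. Join distinct vectors $v,v'$ if $\bra vA\ket{v'}\ne0$ for some $A\in\cS_b$. By the bounds on supports, all degrees are at most $\poly$. Arrange the vectors at random into tuples with one member from each family. For some arrangement only a negligible fraction of the tuples contain an edge; discard those. Color the other tuples greedily with at most $\poly$ colors $\chi$, so that no edge joins tuples of one color. Round the size of each color class down to a multiple of $N^2$, which is a negligible loss. Index the class by $[N]\times[M_{b,\chi}]\times[N]$, and let $H_{b,\chi}$ be the span of its vectors.
\end{proof}

\begin{Lemma}\label{lem:joint}
The space $V\otimes V$ contains at most $\poly$ orthogonal subspaces $J_\xi$, of total dimension at least $(1-\negl)(dN)^2$, on each of which every function $\varphi(e,e')$ of the two tags compresses to the scalar $\sum\rho(e,e')\varphi(e,e')$.
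\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:bal} to the real $\varphi$ with $\sum\rho\varphi=0$, viewed as diagonal matrices. The conditions \eqref{eq:bal} hold with $m=2d^2$, because $\rho$ is close to uniform. Color the resulting vectors so that vectors of one color $\xi$ have disjoint supports, and let $J_\xi$ be their span.
\end{proof}

\subsection{Sectors and Error-Correctability}
\begin{Definition}[Sector]
Let $b_1+\dots+b_k=n$, and choose colors $\chi_1,\dots,\chi_k$ and $\xi_1,\dots,\xi_{k-1}$. The corresponding sector is the subspace of $H_{b_1,\chi_1}\otimes\dots\otimes H_{b_k,\chi_k}$ in which
\begin{itemize}
\item the two copies of $V$ at the $j$th cut are in $J_{\xi_j}$, for each $j<k$;
\item each of the two outermost tags is in the state $d^{-1/2}\sum_e\ket e$.
\end{itemize}
\end{Definition}

Distinct sectors are orthogonal.

\begin{Lemma}\label{lem:scalar}
Every test operator $T$ compresses to the scalar $\mu(T)$ on every sector.
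\end{Lemma}

\begin{proof}
Apply \eqref{eq:cut} to the blocks. By Lemma \ref{lem:block}, each term compresses on $\bigotimes H_{b_j,\chi_j}$ to the function $\prod_j\nu_{b_j,e'_j,e_j}(T_j(z))$ of the tags. By Lemma \ref{lem:joint}, this compresses on the sector to the expectation in Lemma \ref{lem:tag}(b). Sum over $z$.
\end{proof}

\begin{Theorem}\label{thm:red}
There is $C=C(t,\beta)$ such that the following holds for $0<\varepsilon<1/2$, $k_0=\lceil4/\varepsilon\rceil$ and all large $n$. There are orthogonal subspaces $Q_w\subset(\C^2)^{\otimes n}$, with projections $P_w$, indexed by $k_0$-repeat-free words $w$ of length in $[\sqrt n,n]$ over an alphabet of size at most $n^{C\varepsilon}$, such that for every test operator $T$:
\begin{enumerate}
\item[(a)] $\sum_w\dim Q_w\ge2^nn^{-C\varepsilon}$;
\item[(b)] $P_wTP_w=\mu(T)P_w$;
\item[(c)] $P_{w'}TP_w=0$ if $w\ne w'$ are not $(2t,C)$-neighbors.
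\end{enumerate}
\end{Theorem}

\begin{proof}
Call a block large if its length is at least $2L$, and small otherwise. We use only the sectors whose sequence of block lengths is $k_0$-repeat-free and has no $k_0$ consecutive small blocks. Divide the blocks into \emph{groups}, ending a group after each large block and at position $n$. The colors of a group are the $\chi_j$ and $\xi_j$ of its blocks, with a dummy value for $\xi_k$.

Give each possible color sequence of a group a check symbol, so that distinct sequences of equal length that differ in at most $100h$ places get different symbols. A greedy choice needs at most $\poly$ symbols. The \emph{letter} of a group consists of its block lengths and its check symbol. Since $(2L)^{k_0}\le W$ for large $n$, there are at most $\poly$ letters. A sector thus spells a $k_0$-repeat-free word, of length between $n/(2B)$ and $n$. Let $Q_w$ be the sum of the sectors that spell $w$.

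(a) The sectors with lengths $b_1,\dots,b_k$ have total dimension at least $(1-\negl)d^{-2}2^n\prod p_{b_j}$. Independent lengths with law $(p_b)$ arise from an infinite sequence of independent $\delta$-biased bits, by cutting at the first end of $0^h1$ that is at least $L$ positions after the previous cut. Position $n$ is a cut with probability at least $\delta(1-\delta)^L\ge\delta/2$. Among the first $n$ lengths, a length above $B$, a repeated subword of length $k_0$, and a run of $k_0$ small blocks have probabilities at most $O(n^{-2})$, $n^2\delta^{k_0}$ and $n(L\delta)^{k_0}$. Their sum is $o(\delta)$, which proves (a).

For (b) and (c), suppose that $T$ has a nonzero matrix element from a sector $S$ to a sector $S'$. Then $\ket{x'}=T\ket x$ for some words $x,x'$ that parse with the block lengths of $S,S'$. We use the following observation. If a run of blocks of $x$ lies in one piece of \eqref{eq:test} and is carried to a run of blocks of $x'$, then the two runs have the same colors $\chi$ and the same internal colors $\xi$. Indeed, $T$ is the identity on this tensor factor, and different colors confine the factor to orthogonal subspaces.

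(b) Suppose that $S$ and $S'$ spell the same word, so that $x$ and $x'$ have the same cuts. A piece with nonzero shift contains no whole block, since otherwise two markers of $x'$ would end at most $h$ apart. So all but at most $2(2t+1)+h$ blocks lie in pieces with shift $0$. By the observation, $S$ and $S'$ differ in at most $100h$ colors. The check symbols force $S=S'$. Now (b) follows from Lemma \ref{lem:scalar}.

(c) Suppose that a large block of $x$ lies in a piece, and that its image ends at position $i$. A marker of $x'$ ends at $i$, and none ends at the preceding $L-1$ positions. So $i$ is a cut of $x'$. From there on, the two parsings agree for as long as the blocks stay in the piece.

Call a group of $x$ common if it lies in a piece and its image is a group of $x'$. By the last paragraph, the common groups in a piece are consecutive, and they include all groups that meet the piece except possibly the first three and the last. The same holds for $x'$, by symmetry. The common groups of the first piece form a prefix of both words, and those of the last piece form a suffix. Omit the last common group of each piece but the last. By the observation, the remaining common groups have the same letters in $S$ and $S'$. They give factors $z_0,\dots,z_r$, outside which each word has at most $5(2t+1)$ letters. This proves (c).
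\end{proof}

\section{Classical Codes over Growing Alphabets}\label{sec:cl}
En Gad \cite{EnGad} obtains the coefficient $2t-1$ for substring edits over a fixed alphabet. We need growing alphabets, varying lengths and arbitrary weights. The random linear hash of subwords, the matching of equal subwords to a common source, and the plan of coloring the remaining conflicts are his. In place of his analysis of odd cycles, we show that most components of the conflict graph lie in products of small cliques.

\begin{Theorem}\label{thm:cl}
For integers $r\ge2$, $C\ge1$ and real $\gamma>0$ there is $\gamma'>0$ such that the following holds for every $k_0$ and all large $n$. Give nonnegative weights to the $k_0$-repeat-free words of length in $[\sqrt n,n]$ over an alphabet of size at most $n^{\gamma'}$. Then some set of these words contains no two $(r,C)$-neighbors and has at least a fraction $n^{-(r-1)-2\gamma}$ of the total weight.
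\end{Theorem}

\begin{proof}
Put
\begin{gather*}
J=\lceil4/\gamma\rceil,\quad S=2^{rJ},\quad C_1=3rC,\quad M=rSC_1,\quad\gamma'=\gamma/(4M),\\
K=(2M+1)(k_0+1),\quad D=10K .
\end{gather*}
Note that $\gamma'$ does not depend on $k_0$. In this proof, implied constants may depend on all of these numbers. Pad every word with $K$ letters on each side, using $2K$ distinct new letters. Let $\sigma(u)$ be the vector over $\mathbb F_2$ that counts each subword of length $K$ of the padded word $u$. Let $H(u)$ be the image of $\sigma(u)$ under a uniformly random linear map to $\mathbb F_2^\ell$, where $\ell=\lceil(r-1+\gamma)\log n\rceil$. Let $G_H$ be the graph on all words that joins $(r,C)$-neighbors with equal $H$.

We show that the component of each fixed weighted word $w$ is $S$-colorable with probability $1-o(1)$. Then for some $H$, at least half of the weight lies in $S$-colorable components. The heaviest pair of a hash value and a color gives the required set.

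\emph{Step 1: variants.} A \emph{variant} $u$ replaces each letter $w_i$ by a possibly empty word $u_i$, and spells their concatenation. Its support is $\{i:u_i\ne w_i\}$, and each $i$ in the support has \emph{cost} $1+|u_i|$. A \emph{spot} is an interval of $D$ integers that meets $[|w|]$. A variant is \emph{sparse} if its cost in each spot is at most $M$. Put $\Delta(u)=\sigma(u)-\sigma(w)$.

A subword of length at most $K$ of a padded sparse variant spans at most $2K$ indices. Compare two equal subwords of length $K-1$ in such variants. After at most $2M$ offsets are discarded, at most $2M+1$ intervals remain, on each of which both subwords copy consecutive unchanged letters of the padded $w$. One interval has length at least $k_0$. Since $w$ is repeat-free, the two subwords have the same source index at some common offset. This has two consequences for sparse variants.
\begin{itemize}
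\item[(V1)] The padded word is $(K-1)$-repeat-free. So $\sigma(u)$ determines it, letter by letter from the left.
\item[(V2)] If the supports of $u$ and $v$ are more than $5K$ apart, then $\Delta(u)$ and $\Delta(v)$ have disjoint supports, and the variant making both changes has difference $\Delta(u)+\Delta(v)$.
\end{itemize}

\emph{Step 2: three unlikely events.} A \emph{colliding pair} consists of two variants $u,u'$, each of total cost at most $M$, with $\sigma(u)\ne\sigma(u')$ and $H(u)=H(u')$. A \emph{collision} is a colliding pair together with $r$ spots covering both supports. Its difference is $\sigma(u)-\sigma(u')$. A bounded set of indices supports $O(n^{\gamma/4})$ variants of cost at most $M$. Any $j$ linearly independent vectors are all hashed to zero with probability $2^{-\ell j}$. By union bounds, each of the following events has probability $o(1)$.
\begin{itemize}
\item[(E1)] Some colliding pair is supported in $r-1$ intervals of length $3D$. The probability is $O(n^{r-1+\gamma/2}2^{-\ell})$.
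\item[(E2)] There are $J$ collisions with independent differences, each after the first having a spot within distance $3D$ of a spot of an earlier one. The probability is $O(n^{1+J(r-1+\gamma/2)}2^{-\ell J})$.
\item[(E3)] Some union of $rJ$ intervals of length $5D$ supports $rJ+1$ variants $u$ of cost at most $M$ with $H(u)=H(w)$ and independent $\Delta(u)$. The probability is $O(n^{rJ}(n^{\gamma/4}2^{-\ell})^{rJ+1})$.
\end{itemize}
Assume that none occurs.

\emph{Step 3: regions.} Since (E1) fails, the spots of a collision are more than $D$ apart. By (V2) its difference is a sum of contributions from the spots, with disjoint supports. Each contribution is nonzero, since otherwise dropping that spot would give (E1).

Link two collisions if they have spots within distance $D$. A \emph{region} is the union of the spots in a connected component of collisions. Different regions are more than $D$ apart.

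Choose one collision in a component. Suppose that some collision of the component has a spot more than $D$ from all chosen spots. By connectivity, there is such a collision that also has a spot within $3D$ of a chosen spot. Choose it too, and repeat. By (V2), each new difference is independent of the earlier ones. Since (E2) fails, we stop before $J$ collisions are chosen. So every region lies in $rJ$ intervals of length $5D$.

Fix a region $\alpha$. Consider the words with hash $H(w)$ that are spelled by variants supported in $\alpha$, and give each the least cost of such a variant. By (V1) and the failure of (E3), at most $S$ of them have cost at most $M$. One of them is $w$, of cost $0$. So there is $M_\alpha\le(S-1)C_1$ such that none has cost in $(M_\alpha,M_\alpha+C_1]$. Let $A_\alpha$ be the set of those of cost at most $M_\alpha$, each represented by a cheapest variant.

\emph{Step 4: the component of $w$.} Choosing one element of each $A_\alpha$ and making all these changes gives a sparse variant. By (V1) and (V2), this identifies $\prod_\alpha A_\alpha$ with a set of words containing $w$. Let $u$ be in this set, and let $u'$ be adjacent to $u$ in $G_H$.

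Perform the $r$ replacements on the variant $u$. Each removes the old letters and puts the new ones at the index of a removed or adjacent letter. Each affects an interval of at most $K$ indices, and the total cost grows by at most $C_1$. Thus $u'$ is a sparse variant. Center a spot at each replacement. Let $v$ and $v'$ be the restrictions of $u$ and $u'$ to these spots. A spot meets at most one region, so $v$ and $v'$ have cost at most $M$. All subwords of length $K$ affected by the replacements lie within the spots, so
\[
\sigma(v')-\sigma(v)=\sigma(u')-\sigma(u)\ne0 .
\]
Hence we have a collision, and all its spots lie in one region $\alpha$. The restriction of $u'$ to $\alpha$ has hash $H(w)$ and cost at most $M_\alpha+C_1$. So it spells a word of $A_\alpha$. By (V1) and (V2), $u'$ lies in $\prod_\alpha A_\alpha$ and differs from $u$ only in the coordinate $\alpha$.

Number each $A_\alpha$ injectively by residues modulo $S$. The sum of the numbers is a proper $S$-coloring of the component of $w$.
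\end{proof}

\section{Low Redundancy Code Construction}
\begin{Theorem}\label{thm:main}
Fix positive integers $t$ and $\beta$. For all large $n$ there is a quantum code of length $n$ that corrects $t$ errors and has redundancy at most
\[
(2t-1+o(1))\log n .
\]
In particular, it corrects $t$ deletions, and any mixture of at most $t$ deletions, insertions and single-qubit errors. Its rate is at least $1-(2t-1+o(1))(\log n)/n$.
\end{Theorem}

\begin{proof}
Let $\gamma>0$. Take $C$ from Theorem \ref{thm:red}, and then $\gamma'$ from Theorem \ref{thm:cl} with $r=2t$. Choose $0<\varepsilon<1/2$ with $C\varepsilon\le\min(\gamma,\gamma')$. For large $n$, take the spaces $Q_w$ of Theorem \ref{thm:red} and give $w$ the weight $\dim Q_w$. Let $\mathcal C$ be the set provided by Theorem \ref{thm:cl}, and put
\[
Q=\bigoplus_{w\in\mathcal C}Q_w .
\]
By Theorem \ref{thm:red}(b) and (c), every test operator $T$ compresses to $\mu(T)$ on $Q$. So $Q$ corrects $t$ errors by Fact \ref{fact:KL}. Its dimension is at least $2^nn^{-(2t-1)-3\gamma}$, and $\gamma$ was arbitrary.
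\end{proof}

\section{Concluding Remarks}
The paper has two main results.
\begin{itemize}
\item Exact correction of $t$ quantum deletions reduces to a classical problem on substring edits, with a loss of $o(\log n)$ qubits.
\item The redundancy of order at least $n/\log n$ for one deletion in \cite{Hag} is replaced by $(2t-1+o(1))\log n$ for every fixed $t$. The codes are larger by a factor $n^{1-o(1)}$ than those guaranteed for general noise.
\end{itemize}
The following questions are not settled here.
\begin{enumerate}
\item[Q1:] Is the optimal redundancy $(t+o(1))\log n$ for every $t$?

This is the value suggested by the classical sphere-packing bound. Any improvement of the exponent $r-1$ in Theorem \ref{thm:cl} passes to quantum codes through Theorem \ref{thm:red}.

\item[Q2:] Is redundancy $\log n+O(1)$ possible for one quantum deletion, as it is for VT codes?

\item[Q3:] Can the coefficient $2t-1$ be reached with efficient encoding and decoding?
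\end{enumerate}

\end{document}
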